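\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\form}[2]{\langle #1 | #2 \rangle}
\newcommand{\Fi}[1]{{\rm Fi}_{#1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OA}{\bar{\mathcal{A}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\GO}{{\rm O}}
\newcommand{\POmega}{{\rm P}\Omega}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ext}{\,{:}\,}
\newcommand{\hW}{\widehat W}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fx}{\mathfrak{x}}
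\newcommand{\fh}{\mathfrak{h}}

\begin{document}
\title{Simple Lie algebras from $3$-transpositions:\\ a proof by root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Cuypers, Horn, in 't panhuis and Shpectorov attached an algebra over $\F_2$ to a
class of $3$-transpositions and listed the cases in which it is a simple Lie
algebra. We give a simpler proof of their theorem. One short argument with
minuscule weights identifies the algebra in all five exceptional cases, among them
${}^2E_6(2)$ for $\Fi{22}$. A direct construction of a root system removes the need
for the classification of reducible $3$-transposition groups.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Throughout, $G$ is a finite group and $D$ is a class of \emph{$3$-transpositions} in
$G$: a generating conjugacy class of involutions in which no product of two
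elements has order larger than $3$. Fischer \cite{fischer} began the study of these
groups, and Cuypers and Hall \cite{cuha} completed their classification; see also
\cite{asch}.

We call the elements of $D$ \emph{points}. Two points $d,e$ are \emph{collinear} if
they do not commute, and then $\{d,e,d^e\}$ is a \emph{line}. This geometry is the
\emph{Fischer space} of $D$. It is connected, and it determines $G/Z(G)$, which is
the group generated by the permutations $x\mapsto x^d$ of $D$.

Cuypers, Horn, in 't panhuis and Shpectorov \cite{chps} made the $\F_2$-space with
basis $D$ into an algebra $\A(D)$ with a symplectic form. They set
\[ d*e=d+e+d^e,\qquad \form{d}{e}=1 \]
for collinear points, and $d*e=0$, $\form{d}{e}=0$ for commuting points. A subset of
$D$ is identified with the sum of its points, and it \emph{vanishes} if it lies in
the radical $\V(D)$ of the form. The radical is an ideal, and the object of
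interest is $\OA=\OA(D)=\A(D)/\V(D)$.

Let $D_d$ be the set of points other than $d$ that commute with $d$. Write
$d\,\theta\,e$ if $D_d=D_e$, and $d\,\tau\,e$ if $d$ and $e$ are collinear with the
same points. Points related by $\tau$ have the same image in $\OA$, so one assumes
that $\tau$ is trivial.

We prove the main result of \cite{chps}, their Theorem 1.1, together with its
converse. As there, the groups are finite. The simple Lie algebra of a given type
means the corresponding $\F_2$-form of the Chevalley algebra modulo its center; see
Section~\ref{sec:weyl}.

\begin{thm}\label{thm:main}
Suppose that $\tau$ is trivial. Then $\OA$ is a nonabelian Lie algebra if and only
if, up to the center of $G$, the class $D$ appears in the table below. In that case
$\OA$ is the simple Lie algebra of the type shown.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|}
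\hline
 & Class $D$ & Type of $\OA$\\
\hline
(a) & reflections of $3^n\ext W(A_n)$, $n\ge2$ & ${}^2A_n(2)$\\
(b) & reflections of $3^n\ext W(D_n)$, $n\ge4$ & ${}^2D_n(2)$ for $n$ odd,\\
    & & $D_n(2)$ for $n$ even\\
(c) & reflections of $3^n\ext W(E_n)$, $n=6,7,8$ & ${}^2E_6(2)$, $E_7(2)$, $E_8(2)$\\
(d) & transvections of $\SU_{n+1}(2)$, $n\ge2$ & ${}^2A_n(2)$\\
(e) & either class of $126$ reflections of $\GO_6^-(3)$ & ${}^2A_5(2)$\\
(f) & either class of $117$ reflections of $\GO_6^+(3)$ & $D_4(2)$\\
(g) & the $360$ transpositions of $\POmega_8^+(2)\ext\Sym_3$ & $D_4(2)$\\
(h) & the class of $351$ reflections of $\GO_7(3)$ & ${}^2E_6(2)$\\
(i) & the $3510$ transpositions of $\Fi{22}$ & ${}^2E_6(2)$\\
\hline
\end{tabular}
\end{center}
\end{thm}

The group generated by the class in (h) is called ${}^+\Omega_7^+(3)$ in \cite{chps}.

In \cite{chps} the algebras in (e)--(i) are identified by bounding their dimensions
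from both sides. Subgroups of the kind in (a)--(c) provide lower bounds in most
cases. The rest is done case by case, with outside results: codimension
computations for the $126$-point geometry and for the geometry of $\Fi{22}$, a
theorem of Hall on embeddings of Fischer spaces, and the embeddings of two of the
groups in $F_4(2)$.

We keep the idea of using these subgroups and need none of those outside results.
Let $K$ be the span in $\OA$ of the points of a subgroup $3^n\ext W$. On $\OA/K$ a
line acts as $t+t^{-1}$, where $t$ is an element of order $3$ in the group that the
line generates. So a weight of the torus $3^n$ on $\OA/K$ is additive both modulo
$3$ and modulo $2$. This makes it an integral weight, zero or minuscule, and an
easy test then shows that $K=\OA$ (Proposition~\ref{prop:span}). No dimension has to
be computed.

The same comparison of residues modulo $2$ and $3$ settles the case where $\theta$
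is nontrivial. The $\theta$-classes, suitably oriented, turn out to be the roots of
a root system (Proposition~\ref{prop:theta}). This replaces the use of
\cite[Theorem 6.13]{cuha} in \cite{chps}. Like \cite{chps}, we do use the list of
classes with trivial $\tau$ and $\theta$ (Theorem~\ref{thm:class}) and standard facts
about the groups on it, which we state where they are needed.

The results of Section~\ref{sec:alg}, Proposition~\ref{prop:weyl},
Corollary~\ref{cor:unitary} and the inspection of the list in Section~\ref{sec:vanish}
come from \cite{chps}. We prove them again, in places more briefly. Among later
papers, De Medts and Stout \cite{dms} study multiplication by lines in $\A(D)$ with
a view to fusion laws. Hall, Segev and Shpectorov \cite[Theorem 4.3]{hss} have a
recognition theorem related to Proposition~\ref{prop:theta}, for groups of ADE-type,
whose Fischer spaces contain no affine planes.

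Section~\ref{sec:alg} gives the criterion for $\OA$ to be a Lie algebra.
Section~\ref{sec:weyl} treats the groups $3^n\ext W$ and shows how to find them
inside $G$. In Section~\ref{sec:vanish} we obtain the list of classes, and in
Section~\ref{sec:proof} we identify the remaining algebras.

\section{\boldmath The algebra of a class of $3$-transpositions}
\label{sec:alg}

A \emph{subspace} of $D$ is a subset containing the line through any two of its
collinear points. We use the basic fact that two intersecting lines generate either
a copy of the Fischer space of $\Sym_4$ or an affine plane of order $3$
\cite{fischer,cuha}. In the first of these, every point is collinear with $0$ or $2$
points of each line. Hence a point $f$ is collinear with an odd number of points of
a line $\ell$ precisely when $f$ and $\ell$ generate an affine plane.

The points of an affine plane $\pi$ that commute with a given point form a subspace,
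so there are $0$, $1$, $3$ or $9$ of them. Therefore \emph{$\pi$ vanishes if and only
if no point is collinear with all nine points of $\pi$}.

\begin{lemma}\label{lem:basic}
The radical $\V(D)$ is an ideal, and $\OA$ is abelian if and only if $D$ contains no
affine plane. For $d\in D$ and $x\in\A(D)$ we have
\begin{equation}\label{eq:conj}
x^d=x+d*x+\form{d}{x}d.
\end{equation}
\end{lemma}

\begin{proof}
For points $d,e,f$ we have $\form{d*e}{f}=1$ exactly when they generate an affine
plane. This condition is symmetric, so $\form{x*y}{z}=\form{x}{y*z}$ for all $x,y,z$,
and the first two claims follow. Equation \eqref{eq:conj} is linear in $x$ and holds
for $x\in D$ by definition.
\end{proof}

\begin{lemma}\label{lem:model}
Let $\fk$ be an $\F_2$-algebra with a symplectic form. If a surjective linear map
$\A(D)\to\fk$ preserves products and forms, then $\OA$ is isomorphic to $\fk$ modulo
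its radical.
\end{lemma}

\begin{proof}
The preimage of the radical of $\fk$ is $\V(D)$.
\end{proof}

Here is a first example of a map preserving products and forms. Give $\F_4^m$ the
Hermitian form $v^*w$, and send the transvection with isotropic center $v$ to the
matrix $vv^*$. If $v^*w=0$, the two transvections commute and the product of $vv^*$
and $ww^*$ is zero. Otherwise we scale so that $v^*w=1$. The third point of the line
then has center $v+w$, and
\begin{equation}\label{eq:rankone}
[vv^*,ww^*]=vv^*+ww^*+(v+w)(v+w)^*,\qquad \tr(vv^*ww^*)=1.
\end{equation}

\begin{prop}\label{prop:lie}
$\OA$ is a Lie algebra if and only if all affine planes in $D$ vanish.
\end{prop}

\begin{proof}
The product is alternating, so we need only evaluate
$J=(d*e)*f+(e*f)*d+(f*d)*e$ on three points.

If they do not generate an affine plane, the subspace they generate embeds in the
Fischer space of a symmetric group. The transposition $(ij)$ is the transvection
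whose center is the sum of the $i$th and $j$th basis vectors. The corresponding
matrices $vv^*$ are linearly independent, so \eqref{eq:rankone} gives $J=0$.

Suppose they generate an affine plane $\pi$. Let $\ell$ be the line through $d$ and
$e$, and $m$ its parallel through $f$. Then
\begin{equation}\label{eq:linepoint}
\ell*f=f+\ell+\ell^f=\pi+(m\setminus\{f\}).
\end{equation}
In affine coordinates with $f=(0,0)$, $d=(1,0)$ and $e=(0,1)$, the pair
$m\setminus\{f\}$ and its two cyclic analogues are the three $2$-subsets of
$\{(1,-1),(-1,1),(1,1)\}$. They cancel, and $J=\pi$.
\end{proof}

\section{\boldmath The groups $3^n\ext W$ and their Lie algebras}
\label{sec:weyl}

Let $\Phi$ be an irreducible simply laced root system of rank $n\ge2$, with roots of
norm $(\alpha,\alpha)=2$ and simple roots $\alpha_1,\dots,\alpha_n$. Let $W$ be its
Weyl group, $Q$ its root lattice and $P=Q^*$ its weight lattice. The group
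$3^n\ext W$ is $\hW=(Q/3Q)\ext W$. We write $t(\mu)$ for the image of $\mu\in Q$ in
$\hW$.

The \emph{reflections} of $\hW$ are the elements
$r(\alpha,k)=s_\alpha t(k\alpha)=r(-\alpha,-k)$, with $\alpha\in\Phi$ and $k\in\F_3$.
They satisfy
\begin{equation}\label{eq:refl}
r(\alpha,j)^{r(\beta,k)}=r\bigl(\alpha-(\alpha,\beta)\beta,\ j-(\alpha,\beta)k\bigr)
\end{equation}
and form a class $R(\Phi)$ of $3$-transpositions with $3|\Phi|/2$ points. The sets
$\ell_\alpha=\{r(\alpha,k)\mid k\in\F_3\}$ are lines, the \emph{root lines}. If
$(\alpha,\beta)=-1$, then $\ell_\alpha\cup\ell_\beta\cup\ell_{\alpha+\beta}$ is an
affine plane.

Let $\fg$ be the Chevalley algebra of $\Phi$ over $\overline{\F}_2$, spanned by the
usual elements $\fx_\alpha$ and $\fh_\alpha=[\fx_\alpha,\fx_{-\alpha}]$. The quotient
$\fg/Z(\fg)$ is simple \cite[\S2]{st1}. There are no signs in characteristic $2$, so
$\operatorname{Aut}\Phi$ acts on $\fg$ by permuting subscripts. Let $F$ be the
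Frobenius map fixing all $\fx_\alpha$ and $\fh_\alpha$. The simple Lie algebra of type
$X_n(2)$ is the algebra of fixed points of $F$, modulo its center. For type
${}^2X_n(2)$ we replace $F$ by $\gamma F$, where $\gamma$ is a diagram automorphism of
order $2$.

\begin{prop}\label{prop:weyl}
$\OA(R(\Phi))$ is the simple Lie algebra given in {\rm(a)--(c)} of
Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
Let $\iota\in\operatorname{Aut}\Phi$ be the map $\alpha\mapsto-\alpha$, and let $\fk$
be the algebra of fixed points of $\iota F$. Write $\iota=w_0\gamma$, with $w_0\in W$
and $\gamma$ a diagram automorphism. Then $\gamma\ne1$ exactly for $A_n$, for $D_n$
with $n$ odd, and for $E_6$. Since $w_0$ acts as an element of the connected adjoint
group, $\iota F$ is conjugate to $\gamma F$ by the Lang--Steinberg theorem
\cite[10.1]{st2}. So $\fk/Z(\fk)$ has the asserted type.

Let $\omega$ generate $\F_4^*$ and put
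\[ x(\alpha,k)=\omega^k\fx_\alpha+\omega^{-k}\fx_{-\alpha}+\fh_\alpha. \]
As $\sum_kx(\alpha,k)=\fh_\alpha$, these elements span $\fk$ over $\F_2$. Define a
symmetric bilinear form on $\fg$ by $\kappa(\fx_\alpha,\fx_{-\alpha})=1$ and
$\kappa(\fh_\alpha,\fh_\beta)=(\alpha,\beta)$, with all other pairings zero. Its radical
is the center.

If $(\alpha,\beta)=0$, then $x(\alpha,j)$ and $x(\beta,k)$ commute and are
$\kappa$-orthogonal. Moreover
\begin{align*}
[x(\alpha,j),x(\alpha,k)]&=\fh_\alpha && (j\ne k),\\
[x(\alpha,j),x(\beta,k)]&=x(\alpha,j)+x(\beta,k)+x(\alpha+\beta,j+k)
 && ((\alpha,\beta)=-1),
\end{align*}
and $\kappa$ takes the value $1$ on both of these pairs. By \eqref{eq:refl},
Lemma~\ref{lem:model} applies to the map $r(\alpha,k)\mapsto x(\alpha,k)$.
\end{proof}

\begin{cor}\label{cor:unitary}
For the transvections of $\SU_{n+1}(2)$, $n\ge2$, the algebra $\OA$ is the simple Lie
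algebra of type ${}^2A_n(2)$.
\end{cor}

\begin{proof}
In type $A_n$, the algebra $\fk$ consists of the Hermitian matrices of trace zero, and
$\kappa$ is the trace form. The matrices $vv^*$ with $v$ isotropic lie in $\fk$, and
those where $v$ has two nonzero coordinates are the $x(\alpha,k)$. Apply
\eqref{eq:rankone} and Lemma~\ref{lem:model}.
\end{proof}

We next show how to find $R(\Phi)$ inside an arbitrary class $D$. Two lines
\emph{commute} if they do so pointwise, and they are \emph{parallel} if they are
disjoint lines of an affine plane. An \emph{oriented line} is a pair
$\alpha=(\ell_\alpha,t_\alpha)$, where $\ell_\alpha$ is a line and $t_\alpha$ is one of
the two elements of order $3$ in $\langle\ell_\alpha\rangle\cong\Sym_3$.

\begin{lemma}\label{lem:pair}
Let $\alpha,\beta$ be oriented lines that are equal, commuting or parallel as lines.
Then $t_\alpha$ and $t_\beta$ commute. There is a unique integer
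$(\alpha,\beta)=(\beta,\alpha)$, of absolute value $2$, $0$ or $1$ respectively, such
that for all $d\in\ell_\beta$
\begin{equation}\label{eq:pair}
t_\alpha^{\,d}=t_\alpha t_\beta^{-(\alpha,\beta)},\qquad
\form{\ell_\alpha}{d}\equiv(\alpha,\beta)\pmod 2.
\end{equation}
\end{lemma}

\begin{proof}
Only the parallel case needs an argument. Take $d\in\ell_\beta$, $e\in\ell_\alpha$ and
a point $f\ne d^e$ on the third parallel line. Then $d,e,f$ satisfy the Coxeter
relations of the affine Weyl group $Q\ext W$ of type $A_2$, and the relation
$(d^ef)^3=1$ kills $3Q$. We obtain a homomorphism $\hW\to G$ taking the three root
lines to the three parallel lines. In $\hW$ the claims hold for the inner product of
roots.
\end{proof}

\begin{lemma}\label{lem:diagram}
Let $\ell_1,\dots,\ell_n$ be lines of $D$. Suppose that, for $i\ne j$, the lines
$\ell_i$ and $\ell_j$ are parallel if $(\alpha_i,\alpha_j)=-1$ and commute otherwise.
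Then there is a homomorphism $\hW\to G$ that takes $\ell_{\alpha_i}$ to $\ell_i$ and
maps $R(\Phi)$ isomorphically onto a subspace of $D$.
\end{lemma}

\begin{proof}
The Dynkin diagram is a tree, so we can orient the $\ell_i$, by elements $t_i$, in
such a way that parallel lines have product $-1$. Choose $d_i\in\ell_i$. The $d_i$
satisfy the Coxeter relations of $W$. By Lemma~\ref{lem:pair}, the $t_i$ commute and
$d_j$ acts on them as $s_{\alpha_j}$ acts on the $t(\alpha_i)$. This gives the
homomorphism, and the image of $R(\Phi)$ is a subspace.

The map is injective on the affine plane belonging to two adjacent simple roots.
Every $A_2$-subsystem is $W$-conjugate to one spanned by simple roots
\cite[VI.1.7, Proposition 24]{bou}, and any two collinear points of $R(\Phi)$ lie in
the plane of an $A_2$-subsystem. Hence collinear points have distinct, and therefore
collinear, images. If $r(\alpha,j)$ and $r(\beta,k)$ are distinct and commute, then
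$r(\alpha,j+1)$ is collinear with the first and commutes with the second. So their
images are distinct too.
\end{proof}

We call such an image a \emph{subspace of type $\Phi$}, and keep the notation
$\ell_\alpha$ and $t(\mu)$ for the images in $G$.

\section{Classes with vanishing affine planes}
\label{sec:vanish}

By Section~\ref{sec:alg}, $\OA$ is a nonabelian Lie algebra precisely when
\begin{equation}\label{eq:V}
\text{$D$ contains affine planes, and all of them vanish.}\tag{V}
\end{equation}

\begin{prop}\label{prop:theta}
If \eqref{eq:V} holds and $\theta$ is nontrivial, then $D\cong R(\Phi)$ for some
$\Phi$.
\end{prop}

\begin{proof}
An affine plane is $R(A_2)$, so assume that $D$ is not an affine plane.

\emph{The $\theta$-classes are lines.} If $d\,\theta\,e$ and $d\ne e$, then
$e\notin D_e=D_d$ and $D_{d^e}=(D_e)^e=D_e$. So the classes are subspaces in which any
two points are collinear. They are permuted transitively by $G$.

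Every affine plane $\pi$ is a union of classes. Indeed, if $d\in\pi$ and
$d\,\theta\,e$, then $D_e$ misses $\pi$, and $e\notin\pi$ would make $e$ collinear with
all of $\pi$. A class larger than a line contains an affine plane, and hence equals
it. By connectedness, some point outside this class is collinear with one of its
points, and so with all nine. This contradicts \eqref{eq:V}.

Now take two different classes. If a point of one commutes with a point of the
other, the classes commute. Otherwise the first class and a point of the second
generate an affine plane. This plane contains both classes, so they are parallel.

\emph{The oriented classes form a root system.} Let $\Phi$ be the set of oriented
$\theta$-classes, with the $G$-invariant pairing of Lemma~\ref{lem:pair}. The group $G$
is transitive on $\Phi$, since each point reverses the orientation of its own class.
We claim that for $\alpha,\beta,\gamma\in\Phi$ and $d\in\ell_\beta$,
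\begin{equation}\label{eq:rootrefl}
(\alpha^d,\gamma)=(\alpha,\gamma)-(\alpha,\beta)(\beta,\gamma).
\end{equation}
This is immediate if $(\alpha,\beta)$ is $0$ or $\pm2$. If $(\alpha,\beta)=\pm1$, then
$\ell_\alpha$, $\ell_\beta$, $\ell_{\alpha^d}$ partition a vanishing plane, so
\[ t_{\alpha^d}=t_\alpha t_\beta^{-(\alpha,\beta)}\ \text{ in } G,\qquad
   \ell_{\alpha^d}=\ell_\alpha+\ell_\beta\ \text{ in }\OA. \]
Conjugate the first equation by a point of $\ell_\gamma$, and pair the second with
that point. By \eqref{eq:pair}, we obtain \eqref{eq:rootrefl} modulo $3$ and modulo
$2$. At most one of the three lines is $\ell_\gamma$, so the two sides of
\eqref{eq:rootrefl} differ by at most $4$. Hence they are equal.

Let $U$ be the real vector space with basis $\Phi$, modulo the radical of the
pairing. The set $\Phi$ embeds in $U$, because $(\alpha,\beta)=2$ only for
$\alpha=\beta$. By \eqref{eq:rootrefl}, a point of $\ell_\beta$ acts on $U$ as the
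reflection in $\beta$.

The operator $v\mapsto\sum_{\alpha\in\Phi}(v,\alpha)\alpha$ commutes with these
reflections, so every element of $\Phi$ is an eigenvector. By transitivity the
operator is a scalar $c$, and $c\,(v,v)=\sum_\alpha(v,\alpha)^2$. Taking $v\in\Phi$
gives $c>0$, so the form on $U$ is positive definite. Thus $\Phi$ is a simply laced
root system. It is irreducible by transitivity, and its rank is at least $2$ as $D$
is not a line.

Apply Lemma~\ref{lem:diagram} to the lines of the simple roots. The resulting
subspace has $3|\Phi|/2=|D|$ points, so it is $D$.
\end{proof}

For trivial $\theta$ we use Fischer's theorem, in the following form.

\begin{thm}[{\cite[Theorem 1.1]{cuha}}]\label{thm:class}
If $\tau$ and $\theta$ are trivial, then up to the center $D$ is one of:
\begin{enumerate}
\item the transpositions of a symmetric group, or the transvections of a
nondegenerate symplectic or orthogonal space over $\F_2$;
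\item the transvections of a nondegenerate unitary space over $\F_4$;
\item a class of reflections of a nondegenerate orthogonal space over $\F_3$;
\item the $3$-transpositions of $\POmega_8^+(2)\ext\Sym_3$,
$\POmega_8^+(3)\ext\Sym_3$, $\Fi{22}$, $\Fi{23}$ or $\Fi{24}$.
\end{enumerate}
\end{thm}

In case (c) we may rescale the form on the orthogonal space $V$ so that $D$ consists
of the reflections $v\mapsto v-(v,x)x$ with $(x,x)=2$. We identify such a reflection
with $\langle x\rangle$.

\begin{lemma}\label{lem:orth}
This class satisfies \eqref{eq:V} if and only if $x^\perp$ has Witt index $2$.
\end{lemma}

\begin{proof}
A point collinear with $\langle x\rangle$ has a generator $y$ with $(x,y)=2$, and then
$y-x$ is isotropic and lies in $x^\perp$. So the lines through $\langle x\rangle$ are
given by the sets $x+\langle u\rangle$, with $u\ne0$ isotropic in $x^\perp$. Since
$(x+au,x+bu')=2+ab(u,u')$, two such lines generate an affine plane exactly when
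$(u,u')=0$. The affine planes through $\langle x\rangle$ are thus given by the sets
$x+U$, with $U$ a totally isotropic $2$-space in $x^\perp$. A point is collinear with
all nine points of $x+U$ exactly when it is $\langle x+u\rangle$ with
$U+\langle u\rangle$ a totally isotropic $3$-space in $x^\perp$.
\end{proof}

\begin{prop}\label{prop:list}
If \eqref{eq:V} holds and $\tau$ is trivial, then $D$ appears in the table of
Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:theta} we may assume that $D$ is as in
Theorem~\ref{thm:class}. In case (a) of that theorem the lines have the form
$\{v,w,v+w\}$ in a symplectic $\F_2$-space, so there are no affine planes. Case (b)
gives row (d) of the table, as an affine plane requires dimension at least $3$.

In case (c), Lemma~\ref{lem:orth} gives $5\le\dim V\le7$. There are two spaces $V$ in
each dimension, and they have $36$ or $45$, $117$ or $126$, and $351$ or $378$ points
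$\langle x\rangle$, respectively. The Witt index of $x^\perp$ is $2$ for those with
$45$, $117$, $126$ and $351$ points. The first of these is the Fischer space of
$\SU_4(2)\cong\Omega_5(3)$ \cite{atlas}. The others give rows (f), (e) and (h).

In case (d), the groups $\POmega_8^+(3)\ext\Sym_3$, $\Fi{23}$ and $\Fi{24}$ all contain
as a subspace a reflection class of an $8$-dimensional space over $\F_3$
\cite{asch,atlas}. There $x^\perp$ has Witt index $3$, so some affine plane does not
vanish. Rows (g) and (i) remain.
\end{proof}

In row (g), the map onto $\Sym_3$ splits $D$ into three parts $D_1,D_2,D_3$. Points in
different parts are collinear, and each part is the class of $120$ transvections of
a subgroup $\GO_8^+(2)$ \cite{cuha,atlas}. Consequently, for a line
$\ell\subseteq D_i$,
\begin{equation}\label{eq:triality}
\form{\ell}{d}=0\ \text{ if } d\in D_i,\qquad \form{\ell}{d}=1\ \text{ if } d\notin D_i.
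\end{equation}

The next lemma is needed only for the ``if'' part of Theorem~\ref{thm:main}. Its
proof condenses the counting argument of \cite{chps}.

\begin{lemma}\label{lem:sporadic}
All affine planes vanish in rows {\rm(g)} and {\rm(i)}.
\end{lemma}

\begin{proof}
In row (g) no part contains an affine plane. So a plane consists of one line from
each part, and it vanishes by \eqref{eq:triality}.

Consider a Fischer space with $v$ points, in which each point commutes with $k$
others and each line commutes with $m$ points. Given a line, $3(k-m)$ points off it
commute with exactly one of its points, and $v-3-3k+2m$ are collinear with all three.
So the number of ordered triples generating an affine plane is
$v(v-1-k)(v-3-3k+2m)$. For $\Fi{22}$ we have $(v,k,m)=(3510,693,126)$, and for each
subspace $D_d$ we have $(v,k,m)=(693,180,45)$ \cite{bvm}. Hence the number of points
commuting with all of an affine plane is on average
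\[ \frac{3510\cdot(693\cdot512\cdot240)}{3510\cdot2816\cdot1680}=18. \]

Fix a plane, and let $n_i$ be the number of points commuting with exactly $i$ of its
points, where $i\in\{0,1,3,9\}$. Then $\sum n_i=3510$, $\sum in_i=9\cdot694$ and
$\sum i(i-1)n_i=72\cdot126$. Therefore
\[ 3n_0+48n_9=\sum(i-1)(i-3)n_i=864, \]
that is, $n_0=16(18-n_9)$. So $n_0$ has average zero, and it is zero for every plane.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Assume \eqref{eq:V}, and let $E\subseteq D$ be a subspace of type $\Phi$. By induction
on the height, an odd function $f$ from $\Phi$ to an abelian group extends
additively to $Q$ as soon as $f(\alpha+\beta)=f(\alpha)+f(\beta)$ whenever
$\alpha,\beta,\alpha+\beta\in\Phi$. Since affine planes vanish, there is thus an
additive map $h\colon Q\to\OA$ with $h(\alpha)=\ell_\alpha$ for all roots $\alpha$.

\begin{prop}\label{prop:span}
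Suppose that $6P\subseteq Q$ and that, for every $\mu\in6P$, the element $t(\mu)$ acts
trivially on $D$ and $h(\mu)=0$. Then $E$ spans $\OA$, and $\OA\cong\OA(R(\Phi))$.
\end{prop}

\begin{proof}
Let $K$ be the span of $E$ in $\OA$. It is a subalgebra, and $M=\OA/K$ is a module both
for the Lie algebra $K$ and for the group $\langle E\rangle$. By \eqref{eq:conj}, each
$e\in E$ satisfies $\ad e=1+e$ on $M$. Taking two points $d,e$ of $\ell_\alpha$, we find
that on $M$
\begin{equation}\label{eq:key}
\ad h(\alpha)=[1+d,1+e]=de+ed=t(\alpha)+t(\alpha)^{-1}.
\end{equation}

The $t(\alpha)$ commute and have order $3$, so $M\otimes\F_4$ has a basis of common
eigenvectors. On such a vector let $t(\alpha)$ act as $\omega^{\lambda(\alpha)}$, with
$\lambda(\alpha)\in\{0,1,-1\}$. By \eqref{eq:key}, $h(\alpha)$ acts on it as
$\lambda(\alpha)$ modulo $2$. So for roots $\alpha,\beta,\alpha+\beta$ the integer
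\[ \lambda(\alpha)+\lambda(\beta)-\lambda(\alpha+\beta) \]
is divisible by both $3$ and $2$. Its absolute value is at most $3$, so it is zero.
Hence $\lambda$ extends additively to $Q$, and we regard it as an element of $P$.

Now $t(\mu)$ acts on the vector as $\omega^{(\lambda,\mu)}$, and $h(\mu)$ acts as
$(\lambda,\mu)$ modulo $2$. The hypothesis gives $(\lambda,6P)\subseteq6\Z$, that is,
$\lambda\in P^*=Q$. If $\lambda\ne0$, write $\lambda=\beta_1+\dots+\beta_k$ with as few
roots as possible. Then all $(\beta_i,\beta_j)\ge0$, so $(\lambda,\beta_1)\ge2$, which is
impossible. Thus $\lambda=0$, and every $h(\alpha)$ annihilates $M$.

For $e\in\ell_\beta$, choose a root $\alpha$ with $(\alpha,\beta)=-1$. By
\eqref{eq:linepoint},
\[ e=h(\alpha)*e+h(\alpha)+h(\alpha+\beta). \]
So $e$ annihilates $M$, which means that $K$ is an ideal of $\OA$. The same equation
shows that $K=K*K$, because each line is a product of two of its points.

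For any $d\in D$, equation \eqref{eq:conj} now gives $K^d\subseteq K+\F_2d$, whence
$K^d=K^d*K^d\subseteq K$. So $K$ is $G$-invariant and contains the image of $D$. Thus
$K=\OA$, and Lemma~\ref{lem:model}, applied to $\A(E)\to\OA$, gives the isomorphism.
\end{proof}

The condition $6P\subseteq Q$ holds for $D_4$, $A_5$ and $E_6$, where $P/Q$ has exponent
$2$, $6$ and $3$. By \eqref{eq:pair}, an element $t(\mu)$ with $\mu\in6P$ always
centralizes $E$, and $h(\mu)$ is always orthogonal to $E$. So only the points outside
$E$ have to be examined.

\begin{lemma}\label{lem:five}
In rows {\rm(e)}, {\rm(f)}, {\rm(g)}, {\rm(h)}, {\rm(i)} there is a subspace of type
$A_5$, $D_4$, $D_4$, $E_6$, $E_6$, respectively, satisfying the hypothesis of
Proposition~\ref{prop:span}.
\end{lemma}

\begin{proof}
\emph{Rows {\rm(e)}, {\rm(f)} and {\rm(h)}.} Let $V_0$ be $Q/3Q$ modulo the radical of its
form. Reduction $\alpha\mapsto\bar\alpha$ is a bijection from $\Phi$ onto the vectors of
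norm $2$ in $V_0$. This classical fact can be seen in coordinates, where the norm of
a vector is its Hamming weight modulo $3$.
\begin{itemize}
\item For $D_4$ we have $V_0=\F_3^4$, and the roots give the vectors of weight $2$.
\item For $A_5$, the space $V_0$ consists of the zero-sum vectors of $\F_3^6$ modulo the
all-one vector. Each coset of norm $2$ contains one vector of weight $2$ and two of
weight $5$.
\item For $E_6$, the coordinates of a subsystem $D_5$ give $V_0=\F_3^5$. The $40$ roots
of $D_5$ give the vectors of weight $2$. The other $32$ roots project to
$(\pm\frac12,\dots,\pm\frac12)$ and give the vectors of weight $5$.
\end{itemize}

Let $V=V_0\perp\langle u,u'\rangle$, with $u,u'$ isotropic and $(u,u')=1$. Its points in
$u^\perp$ are the $\langle\bar\alpha+ku\rangle$. By \eqref{eq:refl} they form a subspace
$E$ of type $\Phi$, with root lines $\{\langle\bar\alpha+ku\rangle\mid k\in\F_3\}$. Each
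remaining point has a unique generator $v_0+u'+ku$, where $v_0\in V_0$ is arbitrary
and determines $k$. For $A_5$, $D_4$ and $E_6$ the total number of points is therefore
\[ 45+81=126,\qquad 36+81=117,\qquad 108+243=351. \]
So these are the spaces in rows (e), (f) and (h), and we may take $G$ to be the group
generated by the reflections.

Let $\mu\in6P$. A point outside $u^\perp$ is perpendicular to exactly one point of each
root line, so it is collinear with two. Hence $h(\mu)$ is orthogonal to all points,
and $h(\mu)=0$. The element $t(\mu)$ centralizes $E$ and has odd order, so it fixes all
vectors $\bar\alpha+ku$. It therefore fixes $V_0$ pointwise and fixes $u$. It also fixes
$u'$, the only isotropic vector of $V_0^\perp$ with $(u,u')=1$. Thus $t(\mu)=1$.

\emph{Row {\rm(i)}.} The group $\Fi{22}$ has a simple subgroup $\Omega_7(3)$ generated by
a subspace $D'$ as in row (h) \cite{asch,atlas}. Take $E\subseteq D'$ as above, and let
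$\mu\in6P$. We have just seen that $t(\mu)$ acts trivially on $D'$. So it is central in
$\Omega_7(3)$, and $t(\mu)=1$. Also $h(\mu)=0$, since $6P\subseteq2Q$ in type $E_6$.

\emph{Row {\rm(g)}.} Fix a line $\ell_2\subseteq D_2$ and an element $t$ of order $3$ in
$\langle\ell_2\rangle$. Each $x\in D_1$ generates an affine plane with $\ell_2$, on which
$t$ acts as a translation along $\ell_2$. So the orbit $x^{\langle t\rangle}$ is a line
parallel to $\ell_2$. It lies in $D_1$, because $t$ has trivial image in $\Sym_3$. If
$y\in D_1$ commutes with this line, then so does the line $y^{\langle t\rangle}$.

The points of $D_1$ are the nonsingular vectors of an $8$-dimensional orthogonal space
over $\F_2$, and each line spans a nondegenerate $2$-space. The orthogonal complement
of one line, or of two commuting lines, is nondegenerate of dimension $6$ or $4$, so
it contains a nonsingular vector. We can therefore choose pairwise commuting lines
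$\ell_1,\ell_3,\ell_4\subseteq D_1$, all parallel to $\ell_2$. Lemma~\ref{lem:diagram}
gives a subspace of type $D_4$ with central node $\alpha_2$.

Here $6P\subseteq3Q$, so $t(6P)=1$. Moreover
\[ 6P\subseteq2P=2Q+\Z(\alpha_1+\alpha_3)+\Z(\alpha_1+\alpha_4), \]
and $h(\alpha_1)=h(\alpha_3)=h(\alpha_4)$ by \eqref{eq:triality}. Hence $h(6P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\OA$ is a nonabelian Lie algebra, then \eqref{eq:V} holds, and $D$ is in the table
by Proposition~\ref{prop:list}.

Conversely, let $D$ be in the table. Rows (a)--(d) are covered by
Proposition~\ref{prop:weyl} and Corollary~\ref{cor:unitary}. In rows (e)--(i), affine
planes vanish by Lemmas~\ref{lem:orth} and~\ref{lem:sporadic}. By Lemma~\ref{lem:five}
and Proposition~\ref{prop:span}, we have $\OA\cong\OA(R(\Phi))$ with $\Phi$ of type
$A_5$, $D_4$, $D_4$, $E_6$, $E_6$, respectively. Proposition~\ref{prop:weyl} identifies
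these as the simple Lie algebras of types ${}^2A_5(2)$, $D_4(2)$, $D_4(2)$,
${}^2E_6(2)$ and ${}^2E_6(2)$.
\end{proof}

\end{document}
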